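\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{{\sf M}}
\newcommand{\du}{\mathrm{du}}
\newcommand{\Kaw}{\mathrm{K}}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\title{An elementary proof of fast mixing for Kawasaki dynamics\\ beyond the uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

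\begin{abstract}
Bauerschmidt, Bodineau and Dagallier proved that Kawasaki dynamics of the canonical Ising model on a random $d$-regular graph mixes in $O(N\log^6 N)$ steps when $\beta<1/(8\sqrt{d-1})$.
We give a short proof of this theorem and of the modified log-Sobolev inequality behind it.
Friedman's eigenvalue bound is the only non-elementary input.
The main idea, used twice, is to add an estimate for the motion of a particle to the same estimate for the motion of a hole.
The proof also improves the mixing time to $O(N\log^2 N)$ and gives a spectral gap of order one.
\end{abstract}

\section{Introduction and results}

Section~\ref{sec:rrg} states the theorem for random regular graphs and describes the existing proofs.
In Section~\ref{sec:general} we deduce it from two general statements, an entropy inequality and a comparison of Dirichlet forms.
These are proved in Sections~\ref{sec:entropy} and~\ref{sec:comparison}.

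\subsection{Result for random regular graphs}
\label{sec:rrg}

For the ferromagnetic Ising model on a random $d$-regular graph with $N$ vertices, the tree uniqueness threshold $\beta_c=\operatorname{artanh}(1/(d-1))$ separates fast from exponentially slow mixing of Glauber dynamics \cite{MS,GM}.
Bauerschmidt, Bodineau and Dagallier \cite{BBD} showed that, for large $d$, no slowdown occurs at $\beta_c$ if the magnetisation is conserved.
They proved that Kawasaki dynamics mixes in $O(N\log^6N)$ steps for all $\beta<1/(8\sqrt{d-1})$.
Our purpose is to give a simpler proof, which also saves four logarithms.

By Kawasaki dynamics we mean a Markov chain that is reversible for the canonical Ising measure \eqref{e:ising} and, in each step, picks a uniformly random edge and exchanges the spins at its ends with probability at least $a_0$.
Here $a_0>0$ does not depend on $N$.
The Metropolis and heat-bath rules are examples.

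\begin{theorem}\label{thm:rrg}
Let $d\geq3$, $0\leq\beta<1/(8\sqrt{d-1})$ and $\bar h<\infty$.
With probability tending to $1$ as $N\to\infty$, a random $d$-regular graph on $N$ vertices has the following property.
For either sign of the nearest-neighbour interaction, every magnetisation, and every external field bounded by $\bar h$, Kawasaki dynamics mixes in $O_{d,\beta,\bar h,a_0}(N\log^2N)$ steps.
\end{theorem}

Corollary~\ref{cor:expander} below gives the corresponding functional inequalities.
In particular, the spectral gap is of order one when each edge is updated at rate one.
This answers the fourth open question of \cite{BBD}.

\paragraph{About earlier proofs}

The proof in \cite{BBD} first treats dynamics with long-range exchanges.
Following \cite{BB,CE}, it writes the measure as a Gaussian mixture of infinite temperature measures.
It then uses negative correlation and the Bakry--\'Emery criterion to bound covariances, log-concave polynomials \cite{CGM,AJKPV} to treat infinite temperature, and a computation with jump rates to undo the mixture.
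The passage to nearest-neighbour exchanges uses the theorem of \cite{STY} that upgrades modified log-Sobolev inequalities, a moving particle lemma \cite{Q}, and a sharp bound on the diameter of the graph.

The shortest treatment of the long-range dynamics that we know is due to Anari, Koehler and Vuong \cite[Section~7.6]{AKV}, who proved the entropy contraction \eqref{e:main} below under the spectral condition.
Caputo and Morellini \cite{CM} give a related argument, following \cite{CCP}.
These works study conditional entropies instead of Dirichlet forms, which makes the computation with jump rates unnecessary, and we do the same.
They still combine stochastic localisation with a separate covariance estimate and with the geometry of polynomials, and their results concern non-local dynamics.

The proof below needs no separate covariance estimate, no polynomials, and no moving particle lemma or path counting.
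Section~\ref{sec:overview} explains what replaces them.

\paragraph{Further related literature}

Kawasaki dynamics on general graphs of bounded degree is studied in \cite{KPPY}, and the canonical model on random graphs up to the reconstruction threshold in \cite{GPY}.
For Glauber dynamics of the hard-core model, fast mixing beyond uniqueness was proved in \cite{CCCYZ}, and a short proof of the Poincar\'e inequality is in \cite{GJMPPS}.
A Poincar\'e inequality would not suffice here, since it yields a mixing bound of order $N^2$.
For the symmetric exclusion process ($\beta=0$, $h=0$), Alon and Kozma \cite{AK} compare a graph with the complete graph by the octopus inequality, losing a logarithm on expanders.
Alon \cite{A} uses representations of the symmetric group to bound the mixing time of this process by $O(\gamma^{-1}\log N)$ on any graph with spectral gap $\gamma$.
Both results concern the uniform measure.

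\subsection{General results for conservative dynamics}
\label{sec:general}

\subsubsection{The measure and the Dirichlet forms}

Fix $1\leq k\leq N-1$, and let $\Omega$ be the set of $\sigma\in\{\pm1\}^N$ with $k$ plus spins.
The magnetisation is $m=2k/N-1$.
We call plus spins particles and minus spins holes, and identify $\sigma$ with its set $S\subset[N]$ of particles.
We write $S+x$ and $S-x$ for adding and removing a site, and $\sigma^{xy}$ for $\sigma$ with the spins at $x$ and $y$ exchanged.
For a symmetric matrix $A$, $\beta\geq0$ and $h\in\R^N$, the canonical Ising measure is
\begin{equation}\label{e:ising}
  \nu(\sigma)=\nu_{\beta,h}(\sigma)\propto e^{-\frac\beta2(\sigma,A\sigma)+(h,\sigma)},\qquad \sigma\in\Omega .
\end{equation}
If $\sum_{y\neq x}|A_{xy}|\leq\bar A$ and $|h_x|\leq\bar h$ for all $x$, then with $\kappa=e^{4\beta\bar A+4\bar h}$,
\begin{equation}\label{e:kappa}
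  \nu(\sigma^{xy})\leq\kappa\,\nu(\sigma)\qquad\text{for all }\sigma,x,y.
\end{equation}

It is convenient to define entropy and variance for measures $\mu$ of any total mass.
For $F>0$ and real $g$, with $\mu(F)$ denoting the integral, let
\begin{equation}\label{e:ent}
\begin{aligned}
  \ent_\mu(F)&=\mu(F\log F)-\mu(F)\log\frac{\mu(F)}{\mu(1)}
  =\min_{c>0}\mu\Big(F\log\frac Fc-F+c\Big),\\
  \var_\mu(g)&=\min_{c\in\R}\mu\big((g-c)^2\big).
\end{aligned}
\end{equation}
The letter $T$ always denotes a set of $k-1$ sites.
Let $\mu|_T$ be the unnormalised restriction of $\mu$ to $\{T+x:x\notin T\}$, and set
\begin{equation}
  R_\mu(F)=\sum_T\ent_{\mu|_T}(F).
\end{equation}
By \eqref{e:ent}, both $\ent_\mu(F)$ and $R_\mu(F)$ are homogeneous of degree one and concave in $\mu$.

Let $p_T$ be the normalisation of $\nu|_T$.
The \emph{down-up walk} removes each particle at rate one and, if $T$ is the set that remains, draws the new configuration from $p_T$.
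With $\nabla_{xy}F(\sigma)=F(\sigma^{xy})-F(\sigma)$, its Dirichlet form and the mean-field Dirichlet form are
\begin{alignat}{2}
  D^{\du}_\nu(F,g)&=\sum_T\nu|_T(1)\cov_{p_T}(F,g)
  &&=\frac12\sum_T\sum_{x,y\notin T}p_T(T+y)\,\big(\nu\,\nabla_{xy}F\,\nabla_{xy}g\big)(T+x),\label{e:Ddu}\\
  D_\nu(F,g)&=\frac1{2N}\sum_{x,y}\E_\nu[\nabla_{xy}F\,\nabla_{xy}g]
  &&=\frac1N\sum_T\sum_{x,y\notin T}\big(\nu\,\nabla_{xy}F\,\nabla_{xy}g\big)(T+x).\label{e:Dmf}
\end{alignat}
A repeated argument is written only once, as in $D_\nu(g)=D_\nu(g,g)$.

\subsubsection{Main results for mean-field dynamics}

Let $\lambda_-$ and $\lambda_+$ be the minimum and maximum of $(f,Af)$ over unit vectors $f$ orthogonal to $\one=(1,\dots,1)$, and define
\begin{equation}
  \delta=\lambda_+-\lambda_-,\qquad
  \chi(t)=\sup_{h\in\R^N}\sup_{|f|=1}\var_{\nu_{t,h}}\big((f,\sigma)\big),\qquad
  \M(\beta)=\exp\Big[\delta\int_0^\beta\chi(t)\,dt\Big].
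\end{equation}
Here $|\cdot|$ is the Euclidean norm.
The function $\chi$ is lower semicontinuous with values in $(0,N]$.
Spin reversal maps $\nu_{t,h}$ with $k$ particles to $\nu_{t,-h}$ with $N-k$ particles, so $\chi$ and $\M$ are the same for $k$ and $N-k$.

\begin{theorem}\label{thm:main}
For all $\beta\geq0$, $h\in\R^N$ and $F:\Omega\to(0,\infty)$, the measure $\nu=\nu_{\beta,h}$ satisfies
\begin{equation}\label{e:main}
  \ent_\nu(F)\leq\M(\beta)\,R_\nu(F)\leq\M(\beta)\,D^{\du}_\nu(F,\log F).
\end{equation}
If $2\beta\delta<1$, then $\M(\beta)\leq1/(1-2\beta\delta)$.
\end{theorem}

This covers both the covariance condition (CC) and the spectral condition (SC) of \cite{BBD}.
The constant in (CC) appears there without the factor $\delta$, which corresponds to the normalisation $\delta\leq1$ made in its proof by rescaling $\beta$.
By spin reversal, the theorem also holds for the up-down walk, which moves holes.
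Taking $F=1+sg$ in the first inequality of \eqref{e:main} and letting $s\to0$ gives
\begin{equation}\label{e:linear}
  \var_\nu(g)\leq\M(\beta)\sum_T\var_{\nu|_T}(g)=\M(\beta)\,D_\nu^{\du}(g).
\end{equation}

\begin{corollary}\label{cor:mf}
If \eqref{e:kappa} holds, then
\begin{align}
  \ent_\nu(F)&\leq\kappa\,\M(\beta)\,D_\nu(F,\log F),\qquad
  \var_\nu(g)\leq\kappa\,\M(\beta)\,D_\nu(g),\label{e:mlsi}\\
  \ent_\nu(F)&\leq2\kappa\,\M(\beta)\log(e\kappa N)\,D_\nu(\sqrt F).\label{e:lsi}
\end{align}
\end{corollary}

\begin{proof}
By spin reversal assume $k\leq N/2$.
Then $p_T$ is supported on between $N/2$ and $N$ configurations, and \eqref{e:kappa} gives $1/(\kappa N)\leq p_T\leq2\kappa/N$ on them.
By the upper bound, \eqref{e:Ddu} is at most $\kappa$ times \eqref{e:Dmf} for the arguments $(F,\log F)$ and $(g,g)$.
This proves \eqref{e:mlsi}.

For \eqref{e:lsi} it now suffices to show $\ent_{p_T}(F)\leq2\log(e\kappa N)\var_{p_T}(\sqrt F)$, a standard bound \cite{DSC}.
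Normalise $s=\sqrt F$ to have mean $1$ under $p_T$, so that $s\leq\kappa N$ on the support.
The function $\theta(s)=2s^2\log s-s^2+1$ has $\theta(1)=\theta'(1)=0$ and $\theta''(s)=4\log(es)$.
Hence $\theta(s)\leq2\log(e\kappa N)(s-1)^2$ for $s\leq\kappa N$, and the choice $c=1$ in \eqref{e:ent} gives the bound.
\end{proof}

\subsubsection{Main results for Kawasaki dynamics}

Let $G=([N],E)$ be a $d$-regular graph with $d\geq3$ and adjacency matrix $A_G$.
We call $G$ a \emph{$\lambda$-expander} if $\lambda<d$ and the spectrum of $A_G$ on $\one^\perp$ lies in $[-\lambda,\lambda]$.
The Kawasaki Dirichlet form is
\begin{equation}
  D^{\Kaw}_\nu(g)=\sum_{\{x,y\}\in E}\E_\nu\big[(\nabla_{xy}g)^2\big].
\end{equation}

\begin{proposition}\label{prop:comparison}
Let $G$ be a $\lambda$-expander and let $\nu$ be any probability measure on $\Omega$ satisfying \eqref{e:kappa}.
Then, for all $g:\Omega\to\R$,
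\begin{equation}
  D_\nu(g)\leq\frac{C(\kappa,\lambda/d)}{d}\,D_\nu^{\Kaw}(g).
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:expander}
Let $G$ be a $\lambda$-expander, $A=\pm A_G$, $4\beta\lambda<1$ and $\max_x|h_x|\leq\bar h$.
Then there is $C=C(d,\lambda,\beta,\bar h)$ such that, for every magnetisation,
\begin{equation}\label{e:kaw}
  \var_\nu(g)\leq C\,D^{\Kaw}_\nu(g),\qquad
  \ent_\nu(F)\leq C\log N\,D^{\Kaw}_\nu(\sqrt F).
\end{equation}
Moreover, Kawasaki dynamics mixes in $O_{d,\lambda,\beta,\bar h,a_0}(N\log^2N)$ steps.
\end{corollary}

\begin{proof}
Here $\delta\leq2\lambda$, so $\M(\beta)\leq1/(1-4\beta\lambda)$, and \eqref{e:kappa} holds with $\bar A=d$.
Thus \eqref{e:kaw} follows from Corollary~\ref{cor:mf} and Proposition~\ref{prop:comparison}.
By continuity it extends to $F\geq0$.

The mixing bound follows by the usual argument \cite{Mi}, which we include.
Let $K$ be the transition matrix.
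Since $(\sigma,A_G\sigma)\geq-\lambda N$, a fraction at least $\frac12(1-\lambda/d)$ of the edges join equal spins, so $K(\sigma,\sigma)\geq\frac12(1-\lambda/d)$.
Also $K(\sigma,\sigma^{xy})\geq2a_0/(dN)$ for every edge $xy$ that joins different spins.
The inequality $F\log(F/c)-F+c\geq(\sqrt F-\sqrt c)^2$ shows that $\ent_\mu(F)\geq\var_\mu(\sqrt F)$ for every $\mu$.
Therefore
\begin{align*}
  \ent_\nu(F)-\ent_\nu(KF)
  &=\E_\nu\big[\ent_{K(\sigma,\cdot)}(F)\big]
  \geq\E_\nu\Big[K(\sigma,\sigma)\sum_{\sigma'}K(\sigma,\sigma')\big(\sqrt{F(\sigma')}-\sqrt{F(\sigma)}\big)^2\Big]\\
  &\geq\frac{a_0(1-\lambda/d)}{dN}\,D_\nu^{\Kaw}(\sqrt F)
  \geq\frac{c_0}{N\log N}\ent_\nu(F),
\end{align*}
with $c_0>0$ independent of $N$.
By reversibility, the chain started at $\sigma_0$ has density $K^nF_0$ after $n$ steps, where $F_0=1_{\sigma_0}/\nu(\sigma_0)$.
Any two configurations are connected by at most $N$ exchanges, so $\ent_\nu(F_0)=-\log\nu(\sigma_0)\leq N\log(2\kappa)$.
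Hence $\ent_\nu(K^nF_0)\leq N\log(2\kappa)\,e^{-c_0n/(N\log N)}$, and Pinsker's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rrg}]
Friedman's theorem \cite{F} states that, for $d\geq3$ and any fixed $\lambda\in(2\sqrt{d-1},d)$, a random $d$-regular graph is a $\lambda$-expander with probability tending to $1$.
As $8\beta\sqrt{d-1}<1$, we can choose such a $\lambda$ with $4\beta\lambda<1$ and apply Corollary~\ref{cor:expander}.
\end{proof}

\subsection{Proof overview}
\label{sec:overview}

An exchange $T+x\to T+y$ moves a particle among the holes of $T$.
It also moves a hole among the particles of $U=T+x+y$.
Our two new steps each add up the estimates given by these two descriptions.

The first step is the covariance bound, Lemma~\ref{lem:cov}.
Tested on linear functions, the entropy inequality bounds their variance by a sum over particles, and also by a sum over holes.
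Every site is one or the other, so adding the two bounds gives $\chi\leq2\M$.
Since $\M'=\delta\chi\M$, the inequality controls its own constant.
The resulting Riccati inequality resembles the trickle-down equation of \cite{AKV}, but it needs no covariance estimate to start from.

The second step is Proposition~\ref{prop:comparison}.
Expansion controls the motion of a particle where there are many holes, and the motion of a hole where there are many particles.
The two local densities add up to one, so together the two estimates control every exchange.
Summing local estimates over cliques in this way is in the spirit of Garland's method \cite{G}.

The remaining two lemmas are known, and we give direct proofs.
Lemma~\ref{lem:infinite} is a special case of the entropy contraction of Cryan, Guo and Mousa \cite{CGM}.
We prove it by the Lipschitz method of Caputo, M\"unch and Salez \cite{CMS,CS}, which \cite{CS} applies to uniformly random $k$-sets.
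Lemma~\ref{lem:heat} is the entropic stability argument of Chen and Eldan \cite{CE}, written as a computation with the heat equation.

\subsection{Open questions}

1. Is the mixing time of order $N\log N$, as conjectured in \cite{BBD}?
The logarithm in \eqref{e:kaw} cannot be removed uniformly in the magnetisation, as a point mass for $k=1$ shows.

2. Does fast mixing extend to the reconstruction threshold, as also conjectured there?
Proposition~\ref{prop:comparison} holds at every temperature, so it would suffice to bound $\M(\beta)$ uniformly in $N$.

\section{Proof of the entropy inequality}
\label{sec:entropy}

\subsection{Infinite temperature}

\begin{lemma}\label{lem:infinite}
Let $\pi(S)\propto\prod_{x\in S}w_x$ on $\Omega$, with arbitrary weights $w_x>0$.
Then $\ent_\pi(F)\leq R_\pi(F)$ for all $F>0$.
\end{lemma}

\begin{proof}
For $k=1$ the two sides are equal, so let $k\geq2$.
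Draw $S$ from $\pi$, remove a uniformly chosen element to obtain $T$, and write
\[
  PF(T)=\E[F(S)\mid T],\qquad P^*g(S)=\E[g(T)\mid S]=\frac1k\sum_{x\in S}g(S-x).
\]
Then $R_\pi(F)=k\big(\E[F\log F]-\E[PF\log PF]\big)$.
It therefore suffices to show that, for every $\rho>1-1/k$ and every $F>0$ with $\E F=1$,
\[
  \Phi(F):=\E[PF\log PF]-\rho\,\E[F\log F]\leq0 .
\]

For a function on sets of a given size, let $\Lip$ denote its largest increment under one exchange.
We claim that
\begin{equation}\label{e:lip}
  \Lip(P^*g)\leq(1-1/k)\Lip(g),\qquad \Lip(\log PF)\leq\Lip(\log F).
\end{equation}
For the first bound, compare $P^*g$ at $B+a$ and $B+b$, where $|B|=k-1$.
Both sums contain the term $g(B)$, and the other $k-1$ terms pair up into sets that differ by one exchange.
For the second bound, compare $PF$ at $B+a$ and $B+b$, where now $|B|=k-2$.
Let $F_0=F(B+a+b)$.
Let $F_a$ and $F_b$ be the averages of $F(B+a+x)$ and $F(B+b+x)$ over $x\notin B+a+b$, with weights proportional to $w_x$.
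The three sets involved differ pairwise by one exchange, so the ratio of any two of $F_0,F_a,F_b$ is at most $e^{\Lip(\log F)}$.
As $PF(B+a)$ lies between $F_0$ and $F_a$, and $PF(B+b)$ lies between $F_0$ and $F_b$, the second bound follows.

Now define $\tilde F=Z^{-1}\exp(\rho^{-1}P^*\log PF)$, with $Z$ chosen so that $\E\tilde F=1$.
Since $P^*\log PF=\rho\log(Z\tilde F)$ and relative entropies are nonnegative,
\[
  \Phi(F)=\rho\log Z-\rho\,\E\Big[F\log\frac{F}{\tilde F}\Big]
  \leq\rho\log Z+\E\Big[P\tilde F\log\frac{P\tilde F}{PF}\Big]=\Phi(\tilde F).
\]
By \eqref{e:lip}, the map $F\mapsto\tilde F$ shrinks $\Lip(\log F)$ by the factor $(1-1/k)/\rho<1$.
Its iterates thus converge to the constant $1$, and $\Phi(F)\leq\Phi(1)=0$.
\end{proof}

\subsection{Switching on the interaction}

\begin{lemma}\label{lem:heat}
For all $\beta\geq0$, $h\in\R^N$ and $F>0$, the measure $\nu=\nu_{\beta,h}$ satisfies $\ent_\nu(F)\leq\M(\beta)R_\nu(F)$.
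\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\one^\perp$ and $J=\Pi(\lambda_+-A)\Pi$, so that $0\leq J\leq\delta$.
Consider the unnormalised measures
\[
  \mu_{t,h}(\sigma)=e^{\frac t2(\sigma,J\sigma)+(h,\sigma)},\qquad\sigma\in\Omega .
\]
On $\Omega$ we have $\Pi\sigma=\sigma-m\one$, so $(\sigma,J\sigma)+(\sigma,A\sigma)$ is an affine function of $\sigma$.
Up to normalisation and a shift of the field, $\mu_{t,h}$ is therefore $\nu_{t,h}$, and it suffices to prove the lemma for $\mu_{\beta,h}$.

Each $\mu_{t,h}(\sigma)$ is annihilated by the heat operator $L=\partial_t-\frac12\sum_{x,y}J_{xy}\partial_{h_x}\partial_{h_y}$.
Hence so are $z=\mu_{t,h}(1)$, $u=\mu_{t,h}(F)$ and $\mu_{t,h}(F\log F)$.
For
\[
  H(t,h)=\ent_{\mu_{t,h}}(F)=\mu_{t,h}(F\log F)-u\log(u/z),
\]
the chain rule then gives
\begin{equation}\label{e:LH}
  LH=\frac u2\,(b,Jb),\qquad b=\frac{\nabla_hu}{u}-\frac{\nabla_hz}{z}=\E_{q}[\sigma]-\E_p[\sigma],
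\end{equation}
where $p=\mu_{t,h}/z$ and $q=F\mu_{t,h}/u$.

The second derivative of $s\mapsto\log\E_p[e^{s(f,\sigma)}]$ is the variance of $(f,\sigma)$ in a shifted field, and so is at most $\chi(t)|f|^2$.
Moreover, $H/u$ is the relative entropy of $q$ with respect to $p$.
The entropy inequality therefore gives, for all $f\in\R^N$,
\[
  \frac Hu\geq\E_q[(f,\sigma)]-\log\E_p\big[e^{(f,\sigma)}\big]\geq(f,b)-\frac12\chi(t)|f|^2 .
\]
The choice $f=b/\chi(t)$ yields $u|b|^2\leq2\chi(t)H$, so $LH\leq\delta\chi(t)H$ by \eqref{e:LH}.

Let $\zeta$ be a centred Gaussian vector with covariance $J$, and set $\psi(t)=\mathbf E\,H(t,h+\sqrt{\beta-t}\,\zeta)$ for $t\in[0,\beta]$.
Since $H$ and its derivatives grow at most exponentially in $h$, Gaussian integration by parts gives
\[
  \psi'(t)=\mathbf E\,(LH)(t,h+\sqrt{\beta-t}\,\zeta)\leq\delta\chi(t)\psi(t).
\]
Thus $\ent_{\mu_{\beta,h}}(F)=\psi(\beta)\leq\M(\beta)\psi(0)$.
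Finally, Lemma~\ref{lem:infinite}, the concavity of $\mu\mapsto R_\mu(F)$, and the identity $\mathbf E\,\mu_{0,h+\sqrt\beta\zeta}=\mu_{\beta,h}$ give
\[
  \psi(0)\leq\mathbf E\,R_{\mu_{0,h+\sqrt\beta\zeta}}(F)\leq R_{\mu_{\beta,h}}(F).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:cov}
For all $t\geq0$, $\chi(t)\leq2\M(t)$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_{t,h}$ and $g=(f,\sigma)$.
Lemma~\ref{lem:heat} implies \eqref{e:linear} with $\beta=t$.
As $g(T+x)-2f_x$ does not depend on $x\notin T$, this gives
\begin{equation}\label{e:particles}
  \var_\nu(g)\leq4\M(t)\sum_T\sum_{x\notin T}\nu(T+x)f_x^2=4\M(t)\sum_x\nu(\sigma_x=+1)f_x^2 .
\end{equation}
By spin reversal, the same bound holds with $\nu(\sigma_x=-1)$ in place of $\nu(\sigma_x=+1)$.
The average of the two bounds is $\var_\nu(g)\leq2\M(t)|f|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
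The first inequality in \eqref{e:main} is Lemma~\ref{lem:heat}.
The second follows from Jensen's inequality in the form $\ent_{p_T}(F)\leq\cov_{p_T}(F,\log F)$.
The function $\M$ is locally Lipschitz with $\M(0)=1$, and by Lemma~\ref{lem:cov},
\[
  (1/\M)'=-\delta\chi/\M\geq-2\delta\qquad\text{almost everywhere.}
\]
Hence $1/\M(\beta)\geq1-2\beta\delta$.
\end{proof}

\begin{remark}
The extension to matroids in \cite{BBD} can be obtained in the same way, at the price of one citation.
For the uniform measure on the bases of a matroid, tilted by any field, the inequality $\ent_\pi(F)\leq R_\pi(F)$ holds by \cite{CGM} and the log-concavity results of \cite{ALOV,BH}.
Lemma~\ref{lem:heat} then applies unchanged to the Ising measure restricted to the bases, with $\chi$ defined for these measures.
The bound \eqref{e:particles} alone gives $\chi\leq4\M$, and so $\M(\beta)\leq1/(1-4\beta\delta)$ when $4\beta\delta<1$.
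\end{remark}

\section{Comparison of Dirichlet forms on expanders}
\label{sec:comparison}

This section proves Proposition~\ref{prop:comparison}.
We begin with an inequality for one particle confined to an arbitrary set $V$.
It has content only for pairs of sites at which $V$ is locally dense enough, and the weight $\phi_V$ records this.

\begin{lemma}\label{lem:one}
Let $Q$ be a symmetric stochastic $N\times N$ matrix with $|Qf|\leq\epsilon|f|$ for all $f\perp\one$.
For nonempty $V\subset[N]$, define
\[
  \phi_V(x,y)=\Big|Q1_V(x)+Q1_V(y)-\frac{|V|}{N}\Big| .
\]
Then, for all $u:V\to\R$,
\begin{equation}\label{e:one}
  \sum_{x,y\in V}\phi_V(x,y)(u_x-u_y)^2\leq\sum_{x,y\in V}\big(2|V|Q_{xy}+4\epsilon\big)(u_x-u_y)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Subtract a constant so that $\sum_{x\in V}u_x=0$, and extend $u$ by zero.
Write $q=Q1_V$ and $\rho=|V|/N$.
Since $u\perp\one$,
\begin{equation}\label{e:expand}
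  \sum_{x,y\in V}Q_{xy}(u_x-u_y)^2=2\sum_{x\in V}q_xu_x^2-2(u,Qu)\geq2\sum_{x\in V}(q_x-\epsilon)u_x^2 .
\end{equation}
Since also $1_V-\rho\one\perp\one$, we have $|q-\rho\one|\leq\epsilon\sqrt{|V|}$, and so $\sum_{y\in V}|q_y-\rho|\leq\epsilon|V|$ by the Cauchy--Schwarz inequality.
Thus $\sum_{y\in V}\phi_V(x,y)\leq|V|(q_x+\epsilon)$.
Using $(u_x-u_y)^2\leq2u_x^2+2u_y^2$ and then \eqref{e:expand}, the left-hand side of \eqref{e:one} is at most
\[
  4|V|\sum_{x\in V}(q_x+\epsilon)u_x^2\leq2|V|\sum_{x,y\in V}Q_{xy}(u_x-u_y)^2+8\epsilon|V||u|^2 .
\]
This is the right-hand side of \eqref{e:one}, because $\sum_{x,y\in V}(u_x-u_y)^2=2|V||u|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Write $\cE_{xy}=\E_\nu[(\nabla_{xy}g)^2]$ and $\cE(Q)=\sum_{x,y}Q_{xy}\cE_{xy}$.
Note that $N\geq4$ because $d\geq3$.

\medskip\noindent
\emph{Step 1: strong expansion.}
Let $Q$ be as in Lemma~\ref{lem:one} with $\epsilon=1/(32\kappa)$.
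We show that
\begin{equation}\label{e:strong}
  D_\nu(g)\leq6\kappa\,\cE(Q).
\end{equation}
A \emph{move} is a triple $e=(S,x,y)$ with $S\in\Omega$, $x\in S$ and $y\notin S$.
Set $I_e=\nu(S)(\nabla_{xy}g(S))^2$, so that $ND_\nu(g)=\sum_eI_e$ and $\cE(Q)=2\sum_eQ_{xy}I_e$.

We partition the moves into classes in two ways.
The moves with a given $T=S-x$ correspond to the ordered pairs of distinct sites in $V=T^c$, and their increments are those of $u_v=g(T+v)$.
The moves with a given $U=S+y$ correspond to the ordered pairs of distinct sites in $V=U$, and their increments are, up to sign, those of $u_v=g(U-v)$.
Within a class of either kind, the weights $\nu(S)$ differ by a factor at most $\kappa$.
Lemma~\ref{lem:one} therefore gives, for each class,
\[
  \sum_{e\text{ in the class}}\phi_V(x,y)I_e\leq\kappa\sum_{e\text{ in the class}}\big(2|V|Q_{xy}+4\epsilon\big)I_e .
\]
Each move lies in exactly one class of each kind.
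Its two sets satisfy $T^c\cup U=[N]$ and $|T^c|+|U|=N+2$.
Hence $Q1_{T^c}+Q1_U\geq1$ everywhere, and
\[
  \phi_{T^c}(x,y)+\phi_U(x,y)\geq2-\frac{N+2}{N}\geq\frac12 .
\]
Summing over all classes of both kinds gives
\[
  \frac12\sum_eI_e\leq2\kappa(N+2)\sum_eQ_{xy}I_e+8\kappa\epsilon\sum_eI_e .
\]
Since $8\kappa\epsilon=1/4$ and $2(N+2)\leq3N$, this is \eqref{e:strong}.

\medskip\noindent
\emph{Step 2: general expanders.}
We improve the expansion by repeated squaring, as in \cite{AK}.
A bounded number of squarings suffices, so a crude estimate is enough.
For distinct $x,y,z$ we have $\sigma^{xz}=((\sigma^{xy})^{yz})^{xy}$.
The Cauchy--Schwarz inequality and \eqref{e:kappa} give
\[
  \cE_{xz}\leq3\big(\cE_{xy}+\kappa\cE_{yz}+\kappa^2\cE_{xy}\big)\leq6\kappa^2(\cE_{xy}+\cE_{yz}),
\]
and the final bound is trivial if two of the sites coincide.
Multiplying by $Q_{xy}Q_{yz}$ and summing shows that $\cE(Q^2)\leq12\kappa^2\cE(Q)$ for every symmetric stochastic matrix $Q$.
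Let $j\geq0$ be the least integer with $(\lambda/d)^{2^j}\leq1/(32\kappa)$.
Then \eqref{e:strong} applies to $Q=(A_G/d)^{2^j}$, and
\[
  D_\nu(g)\leq6\kappa(12\kappa^2)^j\,\cE(A_G/d)=\frac{12\kappa(12\kappa^2)^j}{d}\,D^{\Kaw}_\nu(g).\qedhere
\]
\end{proof}

\end{document}
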